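\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\newcommand{\Add}{\mathrm{Add}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\s}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The full gluing property from a strong cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measurable cardinal $\kappa$ has the $\lambda$-gluing property if every $\lambda$-sequence of $\kappa$-complete ultrafilters over $\kappa$ can be derived, using increasing seeds, from one embedding whose target is closed under $\kappa$-sequences. We prove the conjecture of Hayut and Poveda that having this property for all $\lambda$ is equiconsistent with a strong cardinal. We also show that the $\kappa^{++}$-directedness of the Rudin--Keisler order at a measurable $\kappa$ is equiconsistent with $o(\kappa)=\kappa^{++}$. The upper bounds use a non-normal version of Gitik's forcing of arbitrary length and, for the first result, Cohen functions which are generic over an ultrapower.
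\end{abstract}
\maketitle

\section{Introduction}

A recurring task in the theory of large cardinals is to isolate a consequence of strong compactness and measure its strength. Many such consequences concern the \emph{measures} on a cardinal $\kappa$, by which we mean the non-principal $\kappa$-complete ultrafilters over $\kappa$, normal or not. In the canonical inner models every measure comes from a finite iteration. Compactness, in contrast, allows infinitely many measures to be amalgamated. Hayut and Poveda \cite{HP1} turned this contrast into the following principle.

\begin{definition}
An elementary embedding $j\colon V\to M$ is \emph{closed} if $\crit(j)=\kappa$ and ${}^\kappa M\s M$. It \emph{glues} a sequence $\la U_\gamma\mid\gamma<\lambda\ra$ of measures on $\kappa$ if there is an increasing sequence of ordinals $\la\eta_\gamma\mid\gamma<\lambda\ra$ with
$$U_\gamma=\{X\s\kappa\mid\eta_\gamma\in j(X)\}.$$
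A measurable $\kappa$ has the \emph{$\lambda$-gluing property} if every $\lambda$-sequence of measures on $\kappa$ is glued by a closed embedding.
\end{definition}

Let us review what is known. By work of Kunen and of Comfort and Negrepontis (see \cite[\S9]{HP2}), if every $\kappa$-complete filter over $\kappa$ extends to a $\kappa$-complete ultrafilter, then any $2^\kappa$ measures have a common Rudin--Keisler upper bound. Hayut and Poveda \cite{HP1} showed that such a cardinal has the $2^\kappa$-gluing property, that a strongly compact cardinal has the $\lambda$-gluing property for all $\lambda$, and that the $\omega$-gluing property is equiconsistent with $o(\kappa)=\omega_1$. Their sequel \cite{HP2} takes the analysis to longer sequences and relates it to the directedness of the Rudin--Keisler order. It leaves the consistency strength open from $\lambda=\kappa^+$ onwards. For the statement that the $\lambda$-gluing property holds for every $\lambda$, they obtain a strong cardinal as a lower bound \cite[Theorem~7.4]{HP2} and conjecture that this bound is exact \cite[Question~3]{HP2}. Our first result confirms the conjecture.

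\begin{maintheorem}\label{main1}
Assume the $\mathrm{GCH}$ and let $\kappa$ be strong. In some generic extension $\kappa$ has the $\lambda$-gluing property for every $\lambda$. Hence the existence of such a cardinal is equiconsistent with that of a strong cardinal.
\end{maintheorem}

The second part of \cite[Question~2]{HP2} asks for the strength of the $\kappa^+$-gluing property \emph{via ultrafilters}. We understand this as Clause~(2) below.

\begin{maintheorem}\label{main2}
The following are equiconsistent.
\begin{enumerate}
\item There is a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
\item There is a measurable $\kappa$ such that every $\kappa^+$-sequence of measures on $\kappa$ is glued by the ultrapower embedding of a measure on $\kappa$.
\item There is a measurable $\kappa$ such that any $\kappa^+$ measures on $\kappa$ are Rudin--Keisler below a single measure on $\kappa$.
\end{enumerate}
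\end{maintheorem}

Our starting point is the work of Benhamou and Poveda \cite{BP}, from which we take two ideas. The first is that Gitik's forcing \cite{Git86} can be run with non-normal ultrafilters. We keep just one feature of Gitik's ultrafilters, an absorption identity. It suffices for the Prikry property at every length, and it leaves room to insert arbitrary measures into the generic sequence. Each inserted measure carries a subset of $\kappa$ as a label, so this glues $2^\kappa$ measures. The second idea is to combine a lottery preparation with a Cohen function which is generic over an ultrapower and is altered by hand. We use it to borrow more labels from a Cohen extension and to bring the resulting embedding back.

Other ingredients are older. Using the generic sequence added at $\kappa$ as the seed of a new measure is due to Gitik \cite{Git86,Git89}, and it was applied to gluing in \cite{HP1}. Our preparation is that of Gitik and Shelah \cite{GS}, in the lottery form of Hamkins \cite{Ham}. Forcing with the image of $\Add(\kappa,\kappa^{++})$ under an ultrapower embedding, and altering the generic, go back to Woodin (see \cite{Cum}). The lower bound in Main Theorem~\ref{main2} follows Mitchell's method \cite{Mit84}.

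The paper is organized as follows. In \S\ref{sec:forcing} we present the forcing, and in \S\ref{sec:gluing} we explain how it glues measures. The preparation and the upper bound in Main Theorem~\ref{main2} occupy \S\ref{sec:prep}. We prove Main Theorem~\ref{main1} in \S\ref{sec:cohen} and complete Main Theorem~\ref{main2} in \S\ref{sec:lower}. Some questions are collected in \S\ref{sec:questions}.

\begin{conv}
We write $p\leq q$ when $q$ is stronger than $p$. A triple $\la\mathbb S,\leq,\leq^*\ra$ with ${\leq^*}\s{\leq}$ is \emph{$\alpha$-Prikry} if every condition has a $\leq^*$-extension deciding any given sentence, and $\leq^*$-increasing sequences of length ${<}\alpha$ have $\leq^*$-upper bounds. The ultrapower embedding of a measure $Z$ is $j_Z\colon V\to M_Z$. For a model $N$, $N_\theta$ is the set of its elements of rank ${<}\theta$.
\end{conv}

\section{Non-normal Gitik forcing with a tower of kernels}\label{sec:forcing}

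Let $\kappa$ be inaccessible and let $T\s V_\kappa$ be the tree of all sequences of length ${<}\kappa$ with entries in $V_\kappa$. For $t\in T$ and $E\s V_\kappa$, let $[t,E]$ be the set of proper end-extensions of $t$ in $T$ all of whose new entries belong to $E$.

\begin{definition}
A \emph{kernel} is a function $W$ assigning to each $t\in T$ a $\kappa$-complete ultrafilter $W(t)$ over $T$ with $[t,V_\kappa]\in W(t)$. It \emph{stays in $E$} if $[t,E]\in W(t)$ for all $t$. The \emph{product} of two kernels is given by
$$X\in(W*W')(t)\iff\{s\in T\mid X\in W'(s)\}\in W(t).$$
\end{definition}

The product is an associative operation on kernels. If $W$ and $W'$ stay in $E$ then so does $W*W'$.

\begin{definition}
A \emph{tower} is a non-empty sequence $\vec W=\la W_\sigma\mid\sigma<\tau\ra$ of kernels such that $W_\sigma*W_{\sigma'}=W_{\sigma'}$ whenever $\sigma<\sigma'<\tau$. A kernel $L$ is a \emph{limit} of $\vec W$ if:
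\begin{enumerate}
\item $W_\sigma*L=L$ for all $\sigma<\tau$;
\item $L$ stays in every set in which all the $W_\sigma$ stay.
\end{enumerate}
\end{definition}

The model for this definition is the system $U(\kappa,\beta,t)$ of \cite[\S3]{Git86} and \cite[\S6]{BP}, with each point replaced by the generic sequence it carries.

Fix a tower $\vec W$. Call $A\s T$ \emph{invariant} if $A\in W_\sigma(s)$ for all $s\in A$ and all $\sigma$. For $s\in A$ put $A_s=A\cap(\{s\}\cup[s,V_\kappa])$.

\begin{definition}
The conditions of $\mathbb Q(\vec W)$ are the pairs $\la t,A\ra$ such that $A$ is invariant, $t\in A$ and $A=A_t$. We call $t$ the \emph{stem}. Put $\la t,A\ra\leq\la s,B\ra$ if $B\s A$, and $\la t,A\ra\leq^*\la s,B\ra$ if in addition $s=t$.
\end{definition}

If $A$ is invariant and $s\in A$, then $\la s,A_s\ra$ is a condition. Fewer than $\kappa$ conditions with the same stem have a common $\leq^*$-extension, obtained by intersecting their sets.

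\begin{lemma}\label{prikry}
$\mathbb Q(\vec W)$ is $\kappa$-Prikry.
\end{lemma}
\begin{proof}
Fix a sentence $\varphi$. Let $B_0$ be the set of stems of conditions forcing $\varphi$, and $B_1$ the set of stems of conditions forcing $\neg\varphi$. It suffices to show that $B_0\cup B_1=T$. Both sets are invariant: for instance, if $\la s,A\ra\Vdash\varphi$ then $A\s B_0$.

\begin{claim}
If $B_i\in W_\sigma(t)$ for some $\sigma$, then $t\in B_i$.
\end{claim}
\begin{proof}[Proof of claim]
Say $i=0$ and put $Y=\{s\mid B_0\in W_\sigma(s)\}$. Then $t\in Y$ and $B_0\s Y$. We check that $Y\in W_{\sigma'}(s)$ for all $s\in Y$ and all $\sigma'$. For $\sigma'<\sigma$ this is the identity $W_{\sigma'}*W_\sigma=W_\sigma$. For $\sigma'=\sigma$ it follows from $B_0\s Y$. For $\sigma'>\sigma$ we have
$$\{r\mid B_0\in W_{\sigma'}(r)\}\supseteq B_0\in W_\sigma(s),$$
so $B_0\in(W_\sigma*W_{\sigma'})(s)=W_{\sigma'}(s)$.

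Thus $\la t,Y_t\ra$ is a condition. If $\la s,B\ra$ extends it then $B\cap B_0\in W_\sigma(s)$. For any $r\in B\cap B_0$, the extension $\la r,B_r\ra$ of $\la s,B\ra$ is compatible with a condition forcing $\varphi$. Hence $\la t,Y_t\ra\Vdash\varphi$.
\end{proof}

By the claim, $C=T\setminus(B_0\cup B_1)$ is invariant. If $t\in C$, no extension of $\la t,C_t\ra$ could decide $\varphi$. So $C$ is empty.
\end{proof}

The stems in a generic filter form a chain. Their union $b$ is a sequence of length ${\leq}\kappa$, which we call the \emph{generic sequence}. To find a limit of $\vec W$ it is enough to be able to use $b$ as a seed.

\begin{lemma}\label{seed}
Suppose that $\dot F$ is a $\mathbb Q(\vec W)$-name for which the following is forced.
\begin{enumerate}
\item $\dot F$ is an ultrafilter on $\mathcal P(T)^V$, closed under intersections of sequences from $V$ of length ${<}\kappa$.
\item If $E\in V$, $E\s V_\kappa$, and $\dot b$ properly extends $t\in T$ by entries from $E$, then $[t,E]^V\in\dot F$.
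\end{enumerate}
Then $\vec W$ has a limit.
\end{lemma}
\begin{proof}
Put $X\in L(t)$ if some condition with stem $t$ forces $\check X\in\dot F$. By Lemma~\ref{prikry} and the remark preceding it, $L(t)$ is a $\kappa$-complete ultrafilter.

If all the $W_\sigma$ stay in $E$, then $\la t,\{t\}\cup[t,E]\ra$ is a condition, and by (2) it witnesses $[t,E]\in L(t)$. The case $E=V_\kappa$ shows that $L$ is a kernel.

Finally, suppose that $\la t,A\ra$ witnesses $X\in L(t)$. For each $s\in A$ the condition $\la s,A_s\ra$ witnesses $X\in L(s)$. As $A\in W_\sigma(t)$, we get $X\in(W_\sigma*L)(t)$. So the ultrafilters $L(t)$ and $(W_\sigma*L)(t)$ coincide.
\end{proof}

\section{Gluing measures along a tower}\label{sec:gluing}

\begin{theorem}\label{glue}
Suppose that $\kappa$ is measurable and every tower has a limit. Then every sequence $\la U_\tau\mid\tau<\rho\ra$ of measures on $\kappa$, with $0<\rho<(2^\kappa)^+$, is glued by $j_Z$ for some measure $Z$ on $\kappa$.
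\end{theorem}
\begin{proof}
Choose distinct sets $x_\tau\s\kappa$ for $\tau<\rho$ and put
$$E_\tau=\{(\alpha,x_\tau\cap\alpha)\mid\alpha<\kappa\}.$$
Let $S_\tau$ be the kernel such that $S_\tau(t)$ is the image of $U_\tau$ under the map $\alpha\mapsto t^\frown\la(\alpha,x_\tau\cap\alpha)\ra$. If $\sigma\neq\tau$ then $x_\sigma\cap\alpha\neq x_\tau\cap\alpha$ for all large $\alpha$, so $S_\sigma$ stays in $V_\kappa\setminus E_\tau$.

Define a tower by recursion. Let $W_0=S_0$. For $0<\tau\leq\rho$ let $L_\tau$ be a limit of $\la W_\sigma\mid\sigma<\tau\ra$, and for $0<\tau<\rho$ let
$$W_\tau=L_\tau*S_\tau.$$
For $\sigma<\tau$ we have $W_\sigma*W_\tau=(W_\sigma*L_\tau)*S_\tau=W_\tau$, so the recursion can continue. For uniformity let $L_0(t)$ be the principal ultrafilter at $t$.

Fix $\tau<\rho$. By induction on $\sigma<\tau$, each $W_\sigma$ stays in $V_\kappa\setminus E_\tau$. Therefore
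\begin{equation}\label{avoid}
L_\tau(\varnothing)\text{ concentrates on sequences with no entry in }E_\tau.
\end{equation}
We shall also use the following consequence of $W_\sigma*L_\tau=L_\tau$, for $\sigma<\tau\leq\rho$:
\begin{equation}\label{persist}
\text{if $Y\in W_\sigma(\varnothing)$ is closed under end-extensions, then $Y\in L_\tau(\varnothing)$.}
\end{equation}

Let $T^\tau$ be the set of $t\in T$ with an entry in $E_\tau$. For $t\in T^\tau$ let $h_\tau(t)$ be the ordinal $\alpha$ in the first such entry, and put $h_\tau(t)=0$ for other $t$. By \eqref{avoid}, for every $X\in U_\tau$,
$$\{t\in T^\tau\mid h_\tau(t)\in X\}\in W_\tau(\varnothing).$$
If $\sigma<\tau$ then $T^\sigma\in L_\tau(\varnothing)$ by \eqref{persist}. For each $s\in T^\sigma$, $U_\tau$-almost every $\alpha$ exceeds $h_\sigma(s)$. Using \eqref{avoid} again,
$$\{t\in T^\sigma\cap T^\tau\mid h_\sigma(t)<h_\tau(t)\}\in W_\tau(\varnothing).$$
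The sets in the last two displays are closed under end-extensions, so they belong to $Z=L_\rho(\varnothing)$. Thus the ordinals $\eta_\tau=[h_\tau]_Z$ increase, and $U_\tau$ is derived from $j_Z$ using $\eta_\tau$. Since $|T|=\kappa$, $Z$ is isomorphic to a measure on $\kappa$.
\end{proof}

\section{Adding a limit to every tower}\label{sec:prep}

\begin{setup}\label{setup1}
Assume the $\mathrm{GCH}$, let $\kappa$ be measurable and fix $f\colon\kappa\to\kappa$. A \emph{stage} is an inaccessible $\alpha<\kappa$ with $f[\alpha]\s\alpha$. Let $\mathbb P=\mathbb P_\kappa$ be the Easton-support iteration of Prikry-type forcings, in the sense of \cite[\S6.3]{Git10}, which is trivial except at stages. At a stage $\alpha$ it forces with the lottery sum of all $\alpha$-Prikry forcings in $V[G_\alpha]_{\alpha+\omega}$. Every condition of the sum counts as a $\leq^*$-extension of its weakest condition, so the sum is itself $\alpha$-Prikry.

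Let $G\s\mathbb P$ be $V$-generic and put $R=V[G]_\kappa$.
\end{setup}

We use the standard properties of these iterations.

\begin{fact}[Gitik; see {\cite[\S6.3]{Git10}} and \cite{GS}]\label{iteration}
$\mathbb P\s V_\kappa$, its conditions have bounded support, and it is $\kappa$-cc. For each stage $\alpha$, $\mathbb P$ factors as $\mathbb P_{\alpha+1}*\dot{\mathbb P}_{\mathrm{tail}}$, where the tail is forced to be $\delta$-Prikry for $\delta$ the next stage.
\end{fact}

In particular, in $V[G]$ the cardinal $\kappa$ is inaccessible and the $\mathrm{GCH}$ holds from $\kappa$ on. The next lemma packages the usual argument with a master sequence.

\begin{lemma}\label{trace}
Let $j\colon V\to M$ be closed and let $\kappa+\omega\leq\theta<j(\kappa)$ be such that $j(\mathbb P)$ has no stage in $(\kappa,\theta]$. Let $\mathbb S\in M[G]_{\kappa+\omega}$ be $\kappa$-Prikry in $V[G]$. Then in $V[G]$ one can assign to each $X\s R$ an $\mathbb S$-name $\tr(X)$ with the following property.

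Let $I\s\mathbb S$ be $V[G]$-generic and let $\mathcal X\in V[G]$ be a family of at most $\kappa$ subsets of $R$. In a generic extension of $V[G][I]$, $j$ lifts to some $j^*\colon V[G]\to M^*$ such that $M[G][I]\s M^*$ and
$$\tr(X)_I=j^*(X)\cap M[G][I]_\theta\quad\text{for all }X\in\mathcal X.$$
\end{lemma}

We call such a lift \emph{correct for $\mathcal X$}. Note that it fixes $R$ pointwise.

\begin{proof}
First, $\mathbb S$ is $\kappa$-Prikry in $M[G]$. Closure is clear. To decide $\varphi$ over $M[G]$, apply the Prikry property in $V[G]$ to the sentence ``the generic filter contains a condition forcing $\varphi$ over $M[G]$''. So $\mathbb S$ is a summand at stage $\kappa$ of $j(\mathbb P)$.

Write $j(\mathbb P)=j(\mathbb P)_{\kappa+1}*\dot{\mathbb P}_{\mathrm{tail}}$. The tail is $\delta$-Prikry for some $\delta>\theta$ which is inaccessible in the intermediate extension. In $V$ choose $\mathbb P$-names $\la\dot X_\xi\mid\xi<\kappa^+\ra$ which are forced to enumerate $\mathcal P(R)$. Recursively choose $j(\mathbb P)_{\kappa+1}$-names $\dot r_\xi\in M$, for $\xi<\kappa^+$, for a $\leq^*$-increasing sequence of conditions in the tail. We require that $\dot r_{\xi+1}$ decide ``$x\in j(\dot X_\xi)$'' for every $x$ of rank ${<}\theta$ in the intermediate extension. This is possible as there are fewer than $\delta$ such $x$. At limit steps the sequence built so far lies in $M$, because ${}^\kappa M\s M$.

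For $X\s R$ choose $\xi(X)$ with $X=(\dot X_{\xi(X)})_G$. Let $\tr(X)$ name the set of $x$ of rank ${<}\theta$ which $\dot r_{\xi(X)+1}$ forces into $j(\dot X_{\xi(X)})$. Given $I$ and $\mathcal X$, take $\zeta<\kappa^+$ above $\xi(X)$ for all $X\in\mathcal X$, and force a generic $G_{\mathrm{tail}}$ containing the value of $\dot r_\zeta$. Since $j(p)=p$ for $p\in G$, $j$ lifts to $j^*\colon V[G]\to M[G][I][G_{\mathrm{tail}}]$, and this lift is as required.
\end{proof}

Taking $\mathbb S$ trivial, we see that $\{X\s\kappa\mid\kappa\in\tr(X)\}$ is a measure in $V[G]$.

\begin{theorem}\label{upper}
Suppose that in $V$ every subset of $\kappa^+$ belongs to $M_U$ for some normal measure $U$ on $\kappa$. Then in $V[G]$ every tower has a limit.
\end{theorem}
\begin{proof}
Let $\vec W\in V[G]$ be a tower. The forcing $\mathbb S=\mathbb Q(\vec W)$ is coded by a subset of $\kappa^+$, and so is a nice $\mathbb P$-name for this code. Hence $\mathbb S\in M_U[G]$ for some normal $U\in V$. Apply Lemma~\ref{trace} to $j_U$ with $\theta=\kappa+\omega$, and let $\dot F$ name
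$$F=\{X\in\mathcal P(T)^{V[G]}\mid b\in\tr(X)_I\}.$$
On any $\kappa$ sets, $F$ agrees with $\{X\mid b\in j^*(X)\}$ for a suitable lift $j^*$. Also $b\in j^*(T)$. This gives Clause~(1) of Lemma~\ref{seed}. Clause~(2) follows because $j^*(t)=t$ and $E\s j^*(E)$.
\end{proof}

The hypothesis of Theorem~\ref{upper} and the $\mathrm{GCH}$ hold in Mitchell's model $L[\vec U]$ when $o(\kappa)=\kappa^{++}$ there; see \cite{HH}, where the hypothesis is called $\mathrm{LCP}(\kappa,\kappa^+)$. So Theorems~\ref{glue} and~\ref{upper} yield:

\begin{corollary}\label{cor:upper}
If Clause~(1) of Main Theorem~\ref{main2} is consistent, so is Clause~(2).
\end{corollary}

\section{Borrowing labels from Cohen forcing}\label{sec:cohen}

In this section we prove Main Theorem~\ref{main1}. Theorem~\ref{glue} cannot give it directly, since there are more measures than labels. We shall apply that theorem in a Cohen extension of the final model, where there are enough labels for all the old measures.\begin{setup}
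Assume the $\mathrm{GCH}$ and let $\kappa$ be strong. By \cite{GS} there is $f\colon\kappa\to\kappa$ such that for every $\theta$ some closed $j\colon V\to M$ satisfies $V_\theta\s M$ and $j(f)(\kappa)>\theta$. Use this $f$ in Setup~\ref{setup1}, so that such a $j(\mathbb P)$ has no stage in $(\kappa,\theta]$.

In $V[G]$, let $\mathbb A$ be $\Add(\kappa,\kappa^{++})$, presented as the partial functions from $\kappa^{++}$ to $2$ of size ${<}\kappa$. Let $i_0\colon V[G]\to N_0$ be the ultrapower by a measure on $\kappa$ and put $\mathbb H=i_0(\mathbb A)$. Let $H\s\mathbb H$ be $V[G]$-generic. Our final model is
$$V^*=V[G][H].$$
\end{setup}

\subsection{The final model}

\begin{lemma}\label{D}
$V^*$ and $V[G]$ have the same $\kappa$-sequences of elements of $V[G]$. In $V^*$ we have $2^{2^\kappa}=\kappa^{++}$, and the Boolean completion of $\mathbb A$ carries a $\kappa$-complete ultrafilter $D$.
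\end{lemma}
\begin{proof}
In $V[G]$, $\mathbb H$ has size $\kappa^{++}$, and it is $\kappa^+$-closed because ${}^\kappa N_0\s N_0$. It is also $\kappa^{++}$-cc. Indeed, let $P_\xi\colon\kappa\to\mathbb A$ for $\xi<\kappa^{++}$. We may assume that the sets $\bigcup_\alpha\dom P_\xi(\alpha)$ form a $\Delta$-system with root $a$. There are $\xi\neq\zeta$ such that $P_\xi(\alpha)\restriction a=P_\zeta(\alpha)\restriction a$ for all $\alpha$, and then $[P_\xi]$ and $[P_\zeta]$ are compatible. So cardinals are preserved, and $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$ hold in $V^*$.

As $\mathbb A$ is $\kappa^+$-cc, it has the same regular open subsets in both models. Let $D$ consist of the regular open $B\s\mathbb A$ with $i_0(B)\cap H\neq\varnothing$. Since $H$ is $N_0$-generic and $\crit(i_0)=\kappa$, $D$ is a $\kappa$-complete ultrafilter.
\end{proof}

\begin{lemma}\label{tall}
In $V^*$, for every $\lambda$ there is a closed embedding $i$ with $i(\kappa)>\lambda$.
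\end{lemma}
\begin{proof}
Take $\theta>\lambda$ with $\cf(\theta)>\kappa$, and $j$ as in the Setup. Apply Lemma~\ref{trace} with $\mathbb S$ trivial. The set $Y=M[G]_\theta=V[G]_\theta$ is closed under $\kappa$-sequences in $V^*$. For $a\in Y$ put
$$\mathcal E_a=\{X\s R\mid a\in\tr(X)\}.$$
Using correct lifts we see that these are $\kappa$-complete ultrafilters, and that for finite tuples $a$ they cohere under the coordinate projections. By Lemma~\ref{D} this remains true in $V^*$. Let $i\colon V^*\to N$ be the resulting extender ultrapower. Its elements are the classes $[a,h]$, where $a\in Y$ and $h\in V^*$ is a function on $R$.

Let $\la[a_\xi,h_\xi]\mid\xi<\kappa\ra$ be given. Put $\vec a=\la a_\xi\mid\xi<\kappa\ra\in Y$ and
$$h(x)=\la h_\xi(x(\xi))\mid\xi\in\dom x\ra\quad\text{for }x\in T.$$
For each $\xi<\kappa$ the set $\{(x,y)\mid x\in T,\ \xi\in\dom x,\ x(\xi)=y\}$ belongs to $\mathcal E_{(\vec a,a_\xi)}$. Hence the entry of $[\vec a,h]$ at $i(\xi)$ is $[a_\xi,h_\xi]$. If the first $\omega$ of these classes formed an $\in$-descending sequence, the countable completeness of $\mathcal E_{\vec a}$ would produce one in $V^*$. So $N$ is well-founded. By $\kappa$-completeness $i\restriction\kappa$ is the identity, and thus $N$ is closed under $\kappa$-sequences. Finally, the ordinals $[\alpha,\mathrm{id}]$ for $\alpha<\theta$ increase and lie below $i(\kappa)$.
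\end{proof}

\subsection{Measures and towers in the Cohen extension}

By a \emph{name} we mean here a nice $\mathbb A$-name in $V^*$ for a subset of $R$. Its \emph{support} is the union of the domains of the conditions occurring in it, a set of size ${\leq}\kappa$.

We identify a generic filter for $\mathbb A$ with its union $g\colon\kappa^{++}\to2$. For $p\in\mathbb A$ let $g^p$ be the result of overwriting $g$ with $p$. It is again generic, and it extends $p$. For a name $\dot X$ define, in $V^*$,
$$\dot X^p=\{r\in R\mid\|r\text{ belongs to the value of $\dot X$ under }\dot g^p\|\in D\}.$$
The following are immediate from the $\kappa$-completeness of $D$.
\begin{enumerate}
\item[(a)] $\dot X^p$ depends only on the restriction of $p$ to the support of $\dot X$.
\item[(b)] If $p\Vdash\dot Y=R\setminus\dot X$ then $\dot Y^p=R\setminus\dot X^p$. If $\mu<\kappa$ and $p\Vdash\dot Y=\bigcap_{\xi<\mu}\dot X_\xi$ then $\dot Y^p=\bigcap_{\xi<\mu}\dot X_\xi^p$.
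\item[(c)] If $p\Vdash r\in\dot X$ then $r\in\dot X^p$.
\item[(d)] If $t\in T$ and $\Vdash\dot X=[t,\dot E]$, then $\dot X^p=[t,\dot E^p]$.
\end{enumerate}

Let $\mathbb C\s R$ be the set of partial functions from $\kappa$ to $2$ of size ${<}\kappa$. An injection $d\colon\kappa\to\kappa^{++}$ in $V^*$ \emph{covers} $\dot X$ if its range contains the support of $\dot X$. Fix a sequence $\la u_r\mid r\in R\ra\in V^*$ of $\kappa$-complete, possibly principal, ultrafilters over $R$. For $d$ covering $\dot X$ put
$$\Gamma(\dot X,d)=\{(r,m)\in R\times\mathbb C\mid\dot X^{m\circ d^{-1}}\in u_r\}.$$
This is a subset of $R$, so it belongs to $V[G]$ by Lemma~\ref{D}.

Now let $g$ be $V^*$-generic for $\mathbb A$. In $V^*[g]$ let $\mathbb Q$ be either the trivial forcing or $\mathbb Q(\vec W)$ for some tower $\vec W$. Choose a name $\dot{\mathbb Q}$ for it which is forced to be of one of these two forms, and let
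$$\mathbb S=(\mathbb H\times\mathbb A)*\dot{\mathbb Q}\in V[G].$$
A $\leq^*$-extension in $\mathbb S$ may extend the first part arbitrarily, and must force the second part to be a $\leq^*$-extension. By Lemma~\ref{prikry} and the $\kappa$-closure of $\mathbb H\times\mathbb A$, the forcing $\mathbb S$ is $\kappa$-Prikry. It has size ${<}\kappa^{+\omega}$, so we may assume that it lies in $V[G]_{\kappa+\omega}$.

Apply Lemma~\ref{trace} to $\mathbb S$, with $\theta=\kappa^+$ and $j$ as in the Setup. Let $J\s\mathbb Q$ be $V^*[g]$-generic and put $I=(H\times g)*J$. Then $V[G][I]_{\kappa+\omega}\s M[G][I]$. For $r\s R$ in $V[G][I]$ define
$$\dot X_g\in F_r\iff(r,g\circ d)\in\tr(\Gamma(\dot X,d))_I,$$
where $d$ covers $\dot X$. Observe that $r\in j^*(R)$ and $g\circ d\in j^*(\mathbb C)$ for every lift $j^*$ given by Lemma~\ref{trace}.

\begin{lemma}\label{Fr}
$F_r$ is a well-defined ultrafilter on $\mathcal P(R)^{V^*[g]}$, closed under intersections of sequences from $V^*[g]$ of length ${<}\kappa$.
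\end{lemma}
\begin{proof}
We first show that the choice of $d$ is irrelevant. It suffices to compare $d$ with a $d'$ of larger range. Write $d=d'\circ e$, where $e\colon\kappa\to\kappa$ is an injection in $V[G]$. By (a), for all $(x,m)\in R\times\mathbb C$,
$$(x,m)\in\Gamma(\dot X,d')\iff(x,m\circ e)\in\Gamma(\dot X,d).$$
Apply a lift $j^*$ which is correct for these two sets. Since $e$ is injective, $j^*(e)^{-1}[\kappa]=\kappa$. Hence $(g\circ d')\circ j^*(e)=g\circ d$, and $d$ and $d'$ give the same answer.

Next suppose that $\dot Y_g=\bigcap_{\xi<\mu}(\dot X_\xi)_g$ with $\mu<\kappa$. As $\mathbb A$ is $\kappa$-closed, the sequence of names lies in $V^*$. Take a condition $p\s g$ forcing this equality. Take $d$ covering all these names, with $\dom(p)\s\ran(d)$. By (b), whenever $m\supseteq p\circ d$,
$$(x,m)\in\Gamma(\dot Y,d)\iff\forall\xi<\mu\ (x,m)\in\Gamma(\dot X_\xi,d).$$
This family of sets lies in $V[G]$. Apply a lift $j^*$ which is correct for it, and note that $g\circ d\supseteq p\circ d=j^*(p\circ d)$. We conclude that $\dot Y$ satisfies the defining condition of $F_r$ if and only if all the $\dot X_\xi$ do. The case $\mu=1$ shows that the choice of the name is irrelevant. Complements are handled in the same way, using the first half of (b).
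\end{proof}

We use this lemma with two different choices of $\la u_r\mid r\in R\ra$.

\begin{lemma}\label{extend}
Every measure $U$ on $\kappa$ in $V^*$ extends to a measure in $V^*[g]$.
\end{lemma}
\begin{proof}
Take $\mathbb Q$ trivial and $u_r=\{X\s R\mid X\cap\kappa\in U\}$ for all $r$. Then $F_\varnothing\in V^*[g]$. If $X\in U$, then $\Gamma(\check X,d)=R\times\mathbb C$ by (c), so $X\in F_\varnothing$.
\end{proof}

\begin{lemma}\label{limits}
In $V^*[g]$ every tower has a limit.
\end{lemma}
\begin{proof}
Take $\mathbb Q=\mathbb Q(\vec W)$ and let $u_r$ be principal at $r$. We apply Lemma~\ref{seed} in $V^*[g]$ to a name for the restriction of $F_b$ to subsets of $T$, where $b$ is the generic sequence. By Lemma~\ref{Fr} it suffices to check Clause~(2), which also gives $T\in F_b$.

Suppose that $b$ properly extends $t$ by entries from $E=\dot E_g$. Let $\dot X$ be a name for $[t,\dot E]$, let $d$ cover both names, and let $j^*$ be correct for $\Gamma(\dot X,d)$. By (d), for $s\in[t,R]$ and $m\in\mathbb C$,
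$$(s,m)\in\Gamma(\dot X,d)\iff(y,m)\in\Gamma(\dot E,d)\text{ for every new entry $y$ of $s$}.$$
By elementarity it is enough to see that $(y,g\circ d)\in j^*(\Gamma(\dot E,d))$ for each $y\in E$. Given $y$, choose a condition $p\s g$ forcing $y\in\dot E$, with $\dom(p)\s\ran(d)$. By (c), $(y,m)\in\Gamma(\dot E,d)$ for all $m\supseteq p\circ d$. Since $j^*$ fixes $y$ and $p\circ d$, we are done.
\end{proof}

\subsection{Returning to the final model}

\begin{lemma}\label{blocks}
In $V^*$, for every $\mu<\kappa$ there are a closed embedding $k$ and ordinals $\eta(\gamma,U)$, for $\gamma<\mu$ and $U$ a measure on $\kappa$, such that:
\begin{enumerate}
\item $U=\{X\s\kappa\mid\eta(\gamma,U)\in k(X)\}$;
\item $\eta(\gamma,U)<\eta(\gamma',U')$ whenever $\gamma<\gamma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\mu>0$. Let $\rho$ be the ordinal product $\kappa^{++}\cdot\mu$. By Lemma~\ref{D} there is a sequence $\la U_\tau\mid\tau<\rho\ra\in V^*$ which lists all measures on $\kappa$ in each of its $\mu$ consecutive blocks of length $\kappa^{++}$. After forcing with $\mathbb A$ we have $\rho<(2^\kappa)^+$. By Lemmas~\ref{extend} and~\ref{limits} and Theorem~\ref{glue}, there are $\mathbb A$-names $\dot Z$ and $\dot h_\tau$, for $\tau<\rho$, for which the following is forced:
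\begin{itemize}
\item $\dot Z$ is a measure on $\kappa$;
\item the functions $\dot h_\tau\colon\kappa\to\kappa$ increase modulo $\dot Z$;
\item $\dot h_\tau^{-1}[X]\in\dot Z$ for all $X\in U_\tau$.
\end{itemize}

Work in $V^*$, and consider all $\mathbb A$-names $\dot h$ for functions from $\kappa$ into the ground model $V^*$. Put
$$[\dot h]\mathrel{\varepsilon}[\dot h']\iff\|\{\alpha\mid\dot h(\alpha)\in\dot h'(\alpha)\}\in\dot Z\|\in D,$$
and define equality likewise. \L o\'s's theorem holds for the resulting structure $N$, with the maximum principle providing the step for existential quantifiers. So the constant functions give an elementary embedding $k\colon V^*\to N$, definable in $V^*$.

Since $D$ is $\kappa$-complete and $\dot Z$ is forced to be so, $N$ is well-founded and $k\restriction\kappa$ is the identity. Also $\kappa\leq[\mathrm{id}]<k(\kappa)$, so $\crit(k)=\kappa$. Given $\la[\dot f_\xi]\mid\xi<\kappa\ra$, let $\dot h$ name the function $\alpha\mapsto\la\dot f_\xi(\alpha)\mid\xi<\alpha\ra$. Its values lie in $V^*$ because $\mathbb A$ is $\kappa$-closed, and $[\dot h]\restriction\kappa$ is the given sequence. So $k$ is closed.

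The ordinals $[\dot h_\tau]$ increase, and $[\dot h_\tau]\in k(X)$ for every $X\in U_\tau$. Let $\eta(\gamma,U)=[\dot h_\tau]$ for some $\tau$ in the $\gamma$th block with $U_\tau=U$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
In $V^*$ let $\la U_\gamma\mid\gamma<\lambda\ra$ be a sequence of measures on $\kappa$. By Lemma~\ref{tall} there is a closed $i\colon V^*\to N$ with $i(\kappa)>\lambda$. Lemma~\ref{blocks} is witnessed by sets, so by elementarity it holds in $N$ at $i(\kappa)$. Apply it there with $\mu=\lambda$ to obtain $k\colon N\to N'$ and the ordinals $\eta(\gamma,U)$.

The embedding $k\circ i$ has critical point $\kappa$. Every $\kappa$-sequence of elements of $N'$ belongs to $N$, and hence to $N'$. So $k\circ i$ is closed. The ordinals $\eta_\gamma=\eta(\gamma,i(U_\gamma))$ increase, and
$$X\in U_\gamma\iff i(X)\in i(U_\gamma)\iff\eta_\gamma\in k(i(X)).$$
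Thus $k\circ i$ glues the sequence.

For the equiconsistency, recall that a strong cardinal, if consistent, is consistent with the $\mathrm{GCH}$. Conversely, by \cite[Theorem~7.4]{HP2}, the consistency of the $\lambda$-gluing property for all $\lambda$ implies that of a strong cardinal.
\end{proof}

\section{The lower bound for directedness}\label{sec:lower}

Clause~(2) of Main Theorem~\ref{main2} clearly implies Clause~(3). In view of Corollary~\ref{cor:upper}, it remains to prove the following.

\begin{theorem}
Suppose that $\kappa$ is measurable and any $\kappa^+$ measures on $\kappa$ have a Rudin--Keisler upper bound among the measures on $\kappa$. Then some inner model has a cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$.
\end{theorem}
\begin{proof}
Suppose not, and let $K$ be the core model for sequences of measures. We use the following standard facts \cite{Mit84,Mit10}. We have $(\kappa^+)^K=\kappa^+$ and $o^K(\kappa)<(\kappa^{++})^K$. For each measure $Z$ on $\kappa$, $j_Z\restriction K$ is the map $i_{0,\vartheta}$ of an iterated ultrapower $\la K_\nu,i_{\nu',\nu}\ra$ of $K$, by normal measures $F_\nu\in K_\nu$ with increasing critical points. By the maximality of the core model of $M_Z$, no $F_\nu$ belongs to $M_Z$.

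Call $\eta<j_Z(\kappa)$ a \emph{$Z$-point} if $\eta\in j_Z(C)$ for every club $C\s\kappa$ in $K$. Let $\eta$ be a $Z$-point and let $\nu\leq\vartheta$ be the number of critical points below $\eta$. Every element of $K_\nu$ has the form $i_{0,\nu}(h)(a)$ with $h\in K$ and $a\in[\eta]^{<\omega}$. Since $\eta$ is closed under $j_Z(h)$ for every $h\colon[\kappa]^{<\omega}\to\kappa$ in $K$, we have $i_{0,\nu}(\kappa)\leq\eta$. As $\eta<j_Z(\kappa)$, it follows that
$$\eta=i_{0,\nu}(\kappa)=\crit(F_\nu).$$
Write $o(F_\nu)$ for the Mitchell order of $F_\nu$ in $K_\nu$, and define the \emph{height} of $\eta$ by
$$\mathrm{ht}(\eta)=i_{\nu,\vartheta}(o(F_\nu))<j_Z(o^K(\kappa)).$$

Heights can be computed without reference to the iteration. There is a family $\mathcal F\in K$ of at most $\kappa$ normal measures on $\kappa$ with $F_\nu\in i_{0,\nu}(\mathcal F)$; we say that $\mathcal F$ \emph{catches} $\eta$. Its members concentrate on pairwise disjoint sets. So there is $\phi\in K$ which, for each $U\in\mathcal F$, has constant value $o(U)$ on a set in $U$. Then
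\begin{equation}\label{height}
\mathrm{ht}(\eta)=j_Z(\phi)(\eta).
\end{equation}
Suppose that $k\colon M_Z\to M_{Z'}$ is elementary and $k\circ j_Z=j_{Z'}$. Then $k(\eta)$ is a $Z'$-point. Applying \eqref{height} to a family which catches both points gives
\begin{equation}\label{move}
\mathrm{ht}(k(\eta))=k(\mathrm{ht}(\eta)).
\end{equation}

\begin{claim}\label{sup}
If $\eta$ is the supremum of an increasing sequence $\la\eta_n\mid n<\omega\ra$ of $Z$-points, then $\eta$ is a $Z$-point and $\mathrm{ht}(\eta)>\mathrm{ht}(\eta_n)$ for all large $n$.
\end{claim}
\begin{proof}[Proof of claim]
The first assertion holds because $\cf(j_Z(\kappa))>\omega$. Let $\nu_n$ and $\nu=\sup_n\nu_n$ be the corresponding indices. If the second assertion fails, we may pass to a subsequence and assume that $F_\nu=i_{\nu_n,\nu}(F'_n)$ with $o(F'_n)\leq o(F_{\nu_n})$ for all $n$. For each $X\in\mathcal P(\eta)^{K_\nu}=\mathcal P(\eta)^{K_\vartheta}$ and all large $n$,
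$$X\in F_\nu\iff X\cap\eta_n\in F'_n.$$
If $F'_n=F_{\nu_n}$ and $n$ is large, the right side is equivalent to $\eta_n\in X$. If $F'_n\neq F_{\nu_n}$, then $F'_n\in K_\vartheta$. Since $M_Z$ is closed under $\omega$-sequences, $F_\nu\in M_Z$, a contradiction.
\end{proof}

\begin{claim}\label{copies}
For every measure $Z$ there are a measure $Z'$ and elementary embeddings $k_n\colon M_Z\to M_{Z'}$, for $n<\omega$, with $k_n\circ j_Z=j_{Z'}$ and $k_n[j_Z(\kappa)]\s k_{n+1}(\kappa)$.
\end{claim}
\begin{proof}[Proof of claim]
Let $Z'$ be Rudin--Keisler above all the finite powers of $Z$, and consider the embeddings $k\colon M_Z\to M_{Z'}$ with $k\circ j_Z=j_{Z'}$. Say that $k$ \emph{lies below} $\xi$ if $k[j_Z(\kappa)]\s\xi$, and write $k<k'$ if $k$ lies below $k'(\kappa)$. The coordinates of $Z^n$ give a chain of length $n$. Let $\zeta$ be the least ordinal below which there are chains of every finite length.

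Given $\xi<\zeta$, take $n$ such that no chain of length $n$ lies below $\xi$, and take a chain $k_1<\dots<k_{n+2}$ below $\zeta$. Then $k_{n+1}(\kappa)>\xi$, and $k_{n+1}$ lies below $k_{n+2}(\kappa)<\zeta$. Repeating this step produces an infinite chain.
\end{proof}

We now show by induction on $\rho<\kappa^{++}$ that some measure $Z_\rho$ has a point of height at least $j_{Z_\rho}(\rho)$. For $\rho=o^K(\kappa)$ this is the desired contradiction. For $\rho=0$ use the point $\kappa$ of any measure.

\smallskip
\emph{Case 1: $\rho>0$ and $\cf^K(\rho)\neq\kappa$.} Let $Z$ be Rudin--Keisler above all $Z_\tau$ with $\tau<\rho$. By \eqref{move}, for each $\tau<\rho$ there is a $Z$-point $\eta_\tau$ of height at least $j_Z(\tau)$. Take $Z'$ and $k_n$ from Claim~\ref{copies}. Put $\eta^*=\sup_nk_n(\kappa)$, and let $\nu$ be its index in the iteration associated with $Z'$. For each $\tau$ the points $k_n(\eta_\tau)$ increase to $\eta^*$. So Claim~\ref{sup} and \eqref{move} give $o(F_\nu)>i_{0,\nu}(\tau)$. By the case assumption every ordinal below $i_{0,\nu}(\rho)$ is at most $i_{0,\nu}(\tau)$ for some $\tau<\rho$. Hence $\mathrm{ht}(\eta^*)\geq j_{Z'}(\rho)$.

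\smallskip
\emph{Case 2: there is an increasing cofinal $c\colon\kappa\to\rho$ in $K$.} For $\alpha<\kappa$ let $h_\alpha$ represent a point witnessing the induction hypothesis for $Z_{c(\alpha)}$. Let $Z$ be the sum of the measures $Z_{c(\alpha)}$ along a normal measure on $\kappa$. The function $(\alpha,\beta)\mapsto h_\alpha(\beta)$ represents a $Z$-point $\eta$. Since $(\kappa^+)^K=\kappa^+$ and $o^K(\kappa)<(\kappa^{++})^K$, a single family catches $\eta$ and all the points $[h_\alpha]$. By \eqref{height} and \L o\'s's theorem,
$$\mathrm{ht}(\eta)\geq j_Z(c)(\kappa).$$
Take $Z'$, $k_n$, $\eta^*$ and $\nu$ as in Case~1. For large $n$, Claim~\ref{sup} and \eqref{move} give $o(F_\nu)>i_{0,\nu}(c)(k_n(\kappa))$. The ordinals $k_n(\kappa)$ are cofinal in $\eta^*=i_{0,\nu}(\kappa)$, so again $\mathrm{ht}(\eta^*)\geq j_{Z'}(\rho)$.
\end{proof}

\section{Further directions}\label{sec:questions}

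Main Theorem~\ref{main2} bounds the strength of the plain $\kappa^+$-gluing property by $o(\kappa)=\kappa^{++}$, but it does not determine that strength. The argument of \S\ref{sec:lower} needs a single measure above $\kappa^+$ given ones.

\begin{question}
Is the $\kappa^+$-gluing property equiconsistent with $o(\kappa)=\kappa^+$?
\end{question}

By Main Theorem~\ref{main2}, a positive answer would separate the two forms of $\kappa^+$-gluing, as conjectured in \cite[Question~1]{HP2}.

The forcing $\mathbb H$ was used only to obtain the ultrafilter $D$ of Lemma~\ref{D}.

\begin{question}
Does $\kappa$ already have the $\lambda$-gluing property for all $\lambda$ in the model $V[G]$ of \S\ref{sec:cohen}?
\end{question}

\end{document}
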